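\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hk}{\mathcal H^k}
\newcommand{\vs}{\varsigma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\title[A direct proof of partial regularity for weak MCF]
{A direct proof of partial regularity\\ for weak mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kasai and Tonegawa that a unit density
Brakke flow with transport term in $L^{p,q}$ is, at almost every time, almost
everywhere of class $C^{1,\vs}$, where $\vs=1-k/p-2/q$. When the Gaussian density
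ratios are close to $1$, the monotonicity formula with affine weights shows that
the height of the flow nearly equals its own Gaussian average. Taylor's formula
for this average then gives the decay of the height. No Lipschitz approximation,
Harnack inequality, viscosity argument or linearized equation is needed.
\end{abstract}
\maketitle

\section{Introduction}
Brakke \cite{Brakke} defined weak solutions of the mean curvature flow (MCF) as
families of $k$-dimensional varifolds in $\R^n$ satisfying an integral inequality,
and he initiated their regularity theory. Kasai and Tonegawa \cite{KT} treated the
more general motion whose normal velocity is $h+u^\perp$. Here $h$ is the mean
curvature and $u$ is a vector field which is $L^p$ in space and $L^q$ in time, with
$\vs=1-k/p-2/q>0$. They proved that if the density is $1$, then at almost every
time the flow is a $C^{1,\vs}$ graph near $\Hk$ almost every point of its support.
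Their proof goes through two Lipschitz approximations, a differential inequality
for the excess of area, and a blow-up to the heat equation.

The purpose of this paper is to prove the same theorem, with the same hypotheses
and the same exponent, by a direct argument. We also recover the local regularity
theorem \cite[Theorem 8.7]{KT} with its estimates. No result of \cite{KT} and no
other regularity theorem is used.

The idea can be stated in a few lines. Let $u=0$, ignore cut-off functions, and
write $\mu_t$ for the area measure and $\rho$ for the $k$-dimensional heat kernel.
Let $\ell$ be an affine function with $|\ell|\le m$ on the flow, for instance a
component of the height above a plane. Huisken's monotonicity formula holds with
either of the non-negative weights $m\pm\ell$. Fixing a time $t$, we get at each
later point $(y,s)$ of the flow
\[
m\pm\ell(y)\le m\int\rho(x-y,s-t)\,d\mu_t(x)\pm g(y,s),\qquad
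g(y,s):=\int\ell(x)\rho(x-y,s-t)\,d\mu_t(x).
\]
If the first integral is at most $1+\delta$, the two inequalities say that
\[
|\ell(y)-g(y,s)|\le\delta m .
\]
However rough $\mu_t$ may be, $g$ is smooth and its derivatives are of size $m$.
Subtracting from $\ell$ the first order Taylor polynomial of $g$, we obtain an
affine function of size $(\delta+C\theta^2)m$ on the flow at scale $\theta$. This
is the decay estimate, and iterating it gives the H\"older estimate for the gradient.

The closest earlier work, and the simplest proof known to us, is that of
De~Philippis, Gasparetto and Schulze \cite{DGS}. They prove the local theorem for
bounded $u$, and we take from them the monotonicity formula with convex weights.
They use it to prove a partial Harnack inequality. This gives compactness of
vertically stretched flows, and the limit is shown to solve the heat equation by a
maximum principle and Savin's viscosity method \cite{Savin}; see also \cite{Gas}.
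The computation above replaces all of these steps. Since it involves only integral
inequalities, an unbounded $u$ costs no more than H\"older's inequality.

Our other ingredients also have predecessors. The monotonicity formula is due to
Huisken \cite{Huisken}, and weighted forms are found in \cite{Ecker} and
\cite[Section 6]{KT}; we estimate the transport term as in the latter. Smoothing
the height by the heat kernel goes back to \cite[6.8, 6.9]{Brakke}. Test functions
with a factor $m\pm\ell$ appear in \cite[Lemma 8.4]{KT}, where they identify the
blow-up limit. The hypothesis on density ratios is that of White \cite{White}. The
passage to partial regularity rests on an idea of \cite[6.12]{Brakke} and
\cite[Section 9]{KT}: at a time when $\mu_t$ is continuous, microscopic losses of
mass occur only on a null set. We express it by one measure and one density
theorem. For $u=0$, related statements are in \cite{Ilmanen,LW}. What is new, to
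the best of our knowledge, is the direct proof of the decay estimate,
Proposition \ref{decay}.

Section 2 fixes notation and states the facts we quote, and Section 3 states the
hypotheses and the main theorem. Section 4 proves the weighted monotonicity
formula. Section 5 derives the decay estimate and a local regularity theorem, and
Section 6 completes the proof of the main theorem. Section 7, which is not needed
for that proof, deduces \cite[Theorem 8.7]{KT}. Section 8 contains two remarks.

\section{Preliminaries}
\subsection{Notation}
Fix integers $0<k<n$. Open balls in $\R^n$ and $\R^k$ are written $B_r(a)$ and
$B^k_r(a)$, and $\omega_k$ is the volume of the unit ball of $\R^k$. For points
$X=(x,t)$ and $Y=(y,s)$ of space-time put
\[
d(X,Y):=\max\{|x-y|,|t-s|^{1/2}\},\qquad P_r(X):=\{Y: d(X,Y)<r\}.
\]
Centers at the origin are omitted. We write $x=(x',x'')\in\R^k\times\R^{n-k}$,
$X'=(x',t)$ and $T=\R^k\times\{0\}$. A subspace is identified with the orthogonal
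projection onto it. For linear maps, $|A|$ is the operator norm and
$A\cdot B=\operatorname{trace}(A^*B)$. The symbol $\nabla$ refers to the space
variables. For a function $F(x',t)$ on a cylinder, differentiable in $x'$, set
\[
\|F\|_{1+\vs}:=\sup|F|+\sup|\nabla F|
+\sup\frac{|\nabla F(X')-\nabla F(Y')|}{d(X',Y')^{\vs}}
+\sup\frac{|F(x',t)-F(x',s)|}{|t-s|^{(1+\vs)/2}} .
\]

\subsection{Varifolds}
We follow \cite{Allard,Simon}. A $k$-varifold $V$ in an open set $U\subset\R^n$ has
\emph{unit density} if it is the multiplicity one varifold of an $\Hk$ measurable,
countably $k$-rectifiable set $M$ of locally finite measure. Its weight is then
$\mu=\|V\|=\Hk\lfloor_M$. Under an integral, $S$ denotes the approximate tangent
plane and $u^\perp=S^\perp u$. The generalized mean curvature $h$, if it exists, is
defined by
\begin{equation}\label{fv}
\int S\cdot\nabla g\,d\mu=-\int h\cdot g\,d\mu\qquad\text{for all }g\in C^1_c(U;\R^n).
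\end{equation}
Besides the area formula, the proof of the main theorem quotes three facts, all of
which are also used in \cite{KT}.
\begin{itemize}
\item[(F1)] Let $\mu=\Hk\lfloor_M$ be as above. As $r\to0$, the measures
$A\mapsto r^{-k}\mu(a+rA)$ converge to $\Hk\lfloor_{{\rm Tan}_aM}$ for $\Hk$ a.e.\
$a\in M$, and to $0$ for $\Hk$ a.e.\ $a\in U\setminus M$
(\cite[11.6]{Simon}, \cite[2.10.19(4)]{Federer}).
\item[(F2)] If $\lambda$ is a Radon measure on an open set $W$ and
$\limsup_{r\to0}\lambda(B_r(a))/(\omega_kr^k)>\gamma$ for all $a$ in a set
$A\subset W$, then $\gamma\Hk(A)\le\lambda(W)$ (\cite[2.10.19(3)]{Federer}).
\item[(F3)] The generalized mean curvature of an integral varifold satisfies
$h=S^\perp h$ almost everywhere (\cite[5.8]{Brakke}).
\end{itemize}

\section{Assumptions and main result}
\subsection{Assumptions}
Fix $1\le E_1<\infty$, $2\le p<\infty$ and $2<q<\infty$ with
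\[
\vs:=1-\frac kp-\frac2q>0 .
\]
Note that $\vs<1$. Unless otherwise indicated, constants depend only on
$n,k,p,q,E_1$, and $C$ may change from line to line.

Let $U\subset\R^n$ be open and let $I$ be an open interval. A \emph{flow in
$U\times I$} is a family of $k$-varifolds $V_t$ in $U$, with weights $\mu_t$, and
of vector fields $u(\cdot,t)$, $t\in I$, satisfying the hypotheses of \cite{KT}:
\begin{itemize}
\item[(A1)] $V_t$ has unit density for a.e.\ $t$.
\item[(A2)] $\mu_t(B_r(x))\le E_1\omega_kr^k$ whenever $B_r(x)\subset U$ and $t\in I$.
\item[(A3)] $\|u\|:=\big(\int_I(\int_U|u|^p\,d\mu_t)^{q/p}\,dt\big)^{1/q}<\infty$.
\item[(A4)] For a.e.\ $t$, $V_t$ has generalized mean curvature
$h\in L^2_{\rm loc}(\mu_t)$. For all $t_1<t_2$ in $I$ and all non-negative
$\phi\in C^1_c(U\times[t_1,t_2])$,
\begin{equation}\label{brakke}
\int\phi\,d\mu_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int
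\partial_t\phi+(\nabla\phi-\phi h)\cdot(h+u^\perp)\,d\mu_tdt .
\end{equation}
\end{itemize}
In \cite{KT} the first sentence of (A4) is implicit, the inner integral being
defined as $-\infty$ where it fails. We write $\Sigma$ for the closure in
$U\times I$ of $\bigcup_t\spt\mu_t\times\{t\}$.

\subsection{Two consequences}
Let $\phi\in C^1_c(U)$. Testing \eqref{brakke} with $\phi^2$ and using (F3) and
Young's inequality gives
\begin{equation}\label{energy}
\mu_{t_2}(\phi^2)-\mu_{t_1}(\phi^2)+\frac12\int_{t_1}^{t_2}\!\!\int\phi^2|h|^2\,d\mu_tdt
\le\int_{t_1}^{t_2}\!\!\int5|S^\perp\nabla\phi|^2+2\phi^2|u|^2\,d\mu_tdt .
\end{equation}
In particular $|h|^2$ is locally integrable in space-time.

The flow \emph{rescaled about $(a,b)$ by $r>0$} is given by
\[
\tilde\mu_t(A)=r^{-k}\mu_{b+r^2t}(a+rA),\qquad\tilde u(x,t)=r\,u(a+rx,b+r^2t).
\]
It is a flow with the same $E_1,p,q$, and $\|\tilde u\|=r^{\vs}\|u\|$. We restrict
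flows to smaller domains without comment.

\subsection{Main result}
\begin{define}
A point $a\in\spt\mu_b$ is a $C^{1,\vs}$ regular point if, after a rigid motion of
$\R^n$, the set $\bigcup_t\spt\mu_t\times\{t\}$ coincides in an open neighborhood
of $(a,b)$ with the graph $\{(x',F(x',t),t)\}$ of a function
$F:B^k_R\times(b-R^2,b+R^2)\to\R^{n-k}$ with $\|F\|_{1+\vs}<\infty$.
\end{define}

The following is \cite[Theorem 3.2]{KT}.

\begin{thm}\label{main}
Assume (A1)--(A4). For a.e.\ $t\in I$, the set $G_t$ of points of $\spt\mu_t$ which
are not $C^{1,\vs}$ regular is closed in $U$ and satisfies $\Hk(G_t)=0$.
\end{thm}

\section{Weighted monotonicity formula}
This section contains the only consequence of \eqref{brakke} that Section 5 uses.
Fix a radial, radially non-increasing $\eta\in C_c^\infty(B_1)$ with
$0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For $\tau>0$ let
\[
\rho(x,\tau):=(4\pi\tau)^{-k/2}e^{-|x|^2/4\tau},\qquad
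\hat\rho(x,\tau):=\eta(x)^2\rho(x,\tau).
\]
For a function $f$ on $\R^n$, a point $Y=(y,s)$ and a time $t<s$, put
\[
\Theta_f(Y,t):=\int f(x)\,\hat\rho(x-y,s-t)\,d\mu_t(x).
\]
The Gaussian density ratio is $\Theta:=\Theta_1$.

\begin{prop}\label{mono}
There is a constant $c_1$ for which the following holds. Consider a flow in $P_2$
with $\|u\|\le1$, a convex Lipschitz function $f:\R^n\to[0,\infty)$ and
$0<\tau\le1$. Set
\[
\mathcal E:=c_1e^{-1/(20\tau)}\int_{P_2}f\,d\mu_tdt
+c_1\tau^{\vs}\|u\|\big(\sup_\Sigma f+\Lip f\big).
\]
Then for $Y=(y,s)\in P_1$ and $s-\tau<t_1<s$ we have
\begin{align}
\Theta_f(Y,t_2)&\le\Theta_f(Y,t_1)+\mathcal E\qquad\text{if }t_1<t_2<s,\label{m1}\\
f(y)&\le\Theta_f(Y,t_1)+\mathcal E\qquad\text{if }Y\in\Sigma.\label{m2}
\end{align}
\end{prop}

\begin{proof}
By mollification we may assume that $f$ is smooth. Let
$\psi(x,t)=\hat\rho(x-y,s-t)$. Put $w=S^\perp\nabla\psi/\psi$ where $\psi>0$ and
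$w=0$ elsewhere, so that $S^\perp\nabla\psi=\psi w$ everywhere. For a.e.\ $t$,
\eqref{fv} with $g=\psi\nabla f-f\nabla\psi$ gives
\[
\int\psi\nabla f\cdot h\,d\mu_t
=\int f\nabla\psi\cdot h+fS\cdot\nabla^2\psi-\psi S\cdot\nabla^2f\,d\mu_t .
\]
By this and (F3), the inner integral in \eqref{brakke} for $\phi=f\psi$ equals
\[
\int fQ-f\psi|h-w|^2-f\psi(h-w)\cdot u^\perp-\psi S\cdot\nabla^2f
+\psi\nabla f\cdot u^\perp\,d\mu_t,
\]
where $Q:=\partial_t\psi+S\cdot\nabla^2\psi+\psi|w|^2$. Since $f\ge0$ and
$S\cdot\nabla^2f\ge0$, we obtain
\begin{equation}\label{m3}
\Theta_f(Y,t_2)-\Theta_f(Y,t_1)\le\int_{t_1}^{t_2}\!\!\int
fQ+\tfrac14f\psi|u|^2+\psi|\nabla f||u|\,d\mu_tdt .
\end{equation}
Huisken's identity
$-\partial_\tau\rho+S\cdot\nabla^2\rho+|S^\perp\nabla\rho|^2/\rho=0$, checked by
differentiation, gives
\[
Q=2\nabla(\eta^2)\cdot\nabla\rho+\rho\,\big(S\cdot\nabla^2(\eta^2)+4|S^\perp\nabla\eta|^2\big),
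\]
evaluated at $(x-y,s-t)$. This vanishes unless $1/2\le|x-y|\le1$. Hence
\[
|Q|\le C(s-t)^{-k/2-1}e^{-1/(16(s-t))}\le Ce^{-1/(20\tau)} .
\]
The superlevel sets of $\psi(\cdot,t)$ are balls in $B_2$, so (A2) gives
$\int\psi\,d\mu_t\le E_1$. Using also $\psi\le(s-t)^{-k/2}$ and H\"older's
inequality, first in space and then in time, we find
\[
\int_{t_1}^{t_2}\!\!\int\psi|u|^2\,d\mu_tdt
\le C\int_{t_1}^{t_2}(s-t)^{-k/p}\Big(\int|u|^p\,d\mu_t\Big)^{2/p}dt
\le C\tau^{\vs}\|u\|^2 .
\]
The last step uses $k/p<1-2/q$. By the Cauchy--Schwarz inequality it follows that
$\int_{t_1}^{t_2}\!\int\psi|u|\,d\mu_tdt\le C\tau^{(1+\vs)/2}\|u\|\le C\tau^\vs\|u\|$.
Inserting these bounds in \eqref{m3} proves \eqref{m1}.

Call $(y,s)$ \emph{good} if the blow-ups of $\mu_s$ at $y$, as in (F1), converge to
a plane of multiplicity one. At a good point,
$\liminf_{r\to0}\Theta_f((y,s+r^2),s)\ge f(y)$. So \eqref{m2} follows at such a
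point by applying \eqref{m1} at $(y,s+r^2)$ with $t_2=s$ and letting $r\to0$.
Both sides of \eqref{m2} are continuous in $Y$, so it remains to see that good
points are dense in $\Sigma$. If an open cylinder $B\times J$ contains no good
point, then $\mu_t(B)=0$ for a.e.\ $t\in J$ by (A1) and (F1). By \eqref{brakke} the
same holds for every $t\in J$, and so $B\times J$ does not meet $\Sigma$.
\end{proof}

Taking $f=1$ and $\tau=2(s-t)$ in \eqref{m2}, we get
\begin{equation}\label{lower}
\Theta(Y,t)\ge1-C(s-t)^{\vs}\qquad\text{for }Y\in\Sigma\cap P_1,\quad0<s-t\le1/2 .
\end{equation}

\section{H\"older estimate for the gradient}
\subsection{The decay estimate}
We describe planes as zero sets of affine maps. The following estimate holds for
every affine map and does not assume that the flow is flat. For this reason no
rotation of coordinates is needed when it is iterated.

\begin{prop}\label{decay}
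There are constants $\theta,\delta\in(0,1/2)$ and $c_2\ge1$ for which the following
holds. Consider a flow in $P_2$ with $\|u\|\le1$ and
\begin{equation}\label{dens1}
\Theta(Y,t)\le1+\delta\qquad\text{for }Y=(y,s)\in P_1,\quad s-1<t<s .
\end{equation}
Let $\ell:\R^n\to\R^{n-k}$ be affine and let $m\ge0$ satisfy $|\ell|\le m$ on
$\Sigma$. Then there is an affine map $\tilde\ell$ with
$|\nabla\tilde\ell-\nabla\ell|\le c_2m$ and
\[
|\tilde\ell|\le\tfrac12\theta^{1+\vs}m+c_2\|u\|\,(m+|\nabla\ell|)
\qquad\text{on }\Sigma\cap P_{2\theta}.
\]
\end{prop}

\begin{proof}
Put $\delta=\theta^2$ and $\tau=\theta^{(1-\vs)/(k+2)}$, with $\theta$ so small that
$16\theta^2\le\tau$. In this proof $C$ does not depend on $\theta$. Let
$t_1=-\tau/2$, so that $\tau/4<s-t_1<\tau$ for $Y=(y,s)\in P_{2\theta}$, and define
\[
g(Y):=\Theta_\ell(Y,t_1)=\int\ell(x)\,\hat\rho(x-y,s-t_1)\,d\mu_{t_1}(x).
\]
For a unit vector $\xi\in\R^{n-k}$, the function $f=\max\{m+\xi\cdot\ell,0\}$ is
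convex, and on $\Sigma$ it equals $m+\xi\cdot\ell\le2m$. For
$Y\in\Sigma\cap P_{2\theta}$, \eqref{m2} and \eqref{dens1} therefore give
\[
m+\xi\cdot\ell(y)\le(1+\delta)m+\xi\cdot g(Y)+Ce^{-1/(20\tau)}m+C\|u\|(m+|\nabla\ell|).
\]
Since $\xi$ is arbitrary,
\begin{equation}\label{key}
|\ell(y)-g(Y)|\le\big(\theta^2+Ce^{-1/(20\tau)}\big)m+C\|u\|(m+|\nabla\ell|).
\end{equation}
Next we differentiate the kernel in the definition of $g$. As $|\ell|\le m$ on
$\spt\mu_{t_1}$ and $\mu_{t_1}(B_2)\le C$, we have on all of $P_{2\theta}$
\[
|\nabla g|+|\nabla^2g|+|\partial_sg|\le C\tau^{-k/2-1}m=C\theta^{-(1-\vs)/2}m .
\]
Set $\tilde\ell(y):=\ell(y)-g(0)-\nabla g(0)y$. Taylor's formula and \eqref{key}
show that on $\Sigma\cap P_{2\theta}$
\[
|\tilde\ell|\le\big(\theta^2+Ce^{-1/(20\tau)}+C\theta^{(3+\vs)/2}\big)m
+C\|u\|(m+|\nabla\ell|).
\]
Because $\vs<1$ and $\tau$ is a positive power of $\theta$, the first bracket is
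$o(\theta^{1+\vs})$ as $\theta\to0$. We fix $\theta$ so that it is at most
$\frac12\theta^{1+\vs}$, and then choose $c_2$.
\end{proof}

\subsection{Local regularity}
Iteration places $\Sigma$ inside a $C^{1,\vs}$ graph. A flow may vanish suddenly,
so to fill out the graph we must assume that something is left at a later time.
One point is enough.

\begin{thm}\label{local}
There are constants $\e_0\in(0,1/4)$ and $c_3$ for which the following holds, with
$\delta$ as in Proposition \ref{decay}. Let $0\le\e\le\e_0$ and $|t_0|<1$, and
consider a flow in $P_3$ such that
\begin{itemize}
\item[(a)] $\|u\|\le\e$, and $|x''|\le\e$ on $\Sigma$;
\item[(b)] $\Theta(Y,t)\le1+\delta$ for $Y=(y,s)\in P_2$ and $s-1<t<s$;
\item[(c)] $\Sigma$ meets $B_{1/2}\times\{t_0\}$.
\end{itemize}
Then there is $F:B^k_{1/4}\times(-1,t_0)\to\R^{n-k}$ with $\|F\|_{1+\vs}\le c_3\e$ and
\[
\spt\mu_t\cap\{|x'|<1/4\}=\operatorname{graph}F(\cdot,t)\qquad\text{for every }t\in(-1,t_0).
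\]
\end{thm}

\begin{proof}
\textbf{Step 1. Iteration.}
Put $N=6c_2\theta^{-1-\vs}$ and require $c_2N\e_0\le(1-\theta^\vs)/2$. Fix
$X=(x,t)\in\Sigma\cap P_1$. Starting from $\ell_0(y)=y''$, we construct affine maps
$\ell_j$ with
\begin{equation}\label{ind}
|\ell_j|\le N\e\theta^{j(1+\vs)}\ \text{ on }\Sigma\cap P_{2\theta^j}(X),\qquad
|\nabla\ell_{j+1}-\nabla\ell_j|\le c_2N\e\theta^{j\vs}.
\end{equation}
Suppose that $\ell_0,\dots,\ell_j$ have been found. Then
$|\nabla\ell_j-\nabla\ell_0|\le1/2$, so $|\nabla\ell_j|\le2$. Rescale the flow about
$X$ by $r=\theta^j$. The new transport term has norm at most $\e r^\vs$, and
\eqref{dens1} follows from (b) because $\eta(\cdot/r)\le\eta$. Apply
Proposition \ref{decay} to $\ell(z)=r^{-1}\ell_j(x+rz)$ with $m=N\e r^\vs\le1$. The
resulting bound for $\tilde\ell$ is at most
\[
\tfrac12\theta^{1+\vs}N\e r^\vs+3c_2\e r^\vs=N\e\theta^{1+\vs}r^\vs .
\]
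Hence $\ell_{j+1}(y):=r\tilde\ell((y-x)/r)$ continues the induction.

Let $L=\lim\nabla\ell_j$. Given $Y\in\Sigma\cap P_1$ different from $X$, choose
$j\ge0$ with $2\theta^{j+1}\le d(X,Y)<2\theta^j$. By \eqref{ind},
\[
|L(y-x)|\le|\ell_j(y)|+|\ell_j(x)|+|L-\nabla\ell_j|\,|y-x|\le C\e\,d(X,Y)^{1+\vs}.
\]
Write $Lz=L'z'+L''z''$. Then $|L'|\le C\e$ and $|L''-{\rm Id}|\le1/2$. With
$A_X:=-(L'')^{-1}L'$ we get
\[
|A_X|\le C\e,\qquad|y''-x''-A_X(y'-x')|\le C\e\,d(X,Y)^{1+\vs}.
\]
In particular $|y''-x''|\le C\e\,d(X,Y)$. For small $\e_0$ this implies
$d(X,Y)\le2d(X',Y')$. Thus $\Sigma\cap P_1$ is the graph of a function $F$ on
$D:=\{X':X\in\Sigma\cap P_1\}$. This function is $C\e$-Lipschitz with respect to $d$, and
\begin{equation}\label{taylor}
|F(Y')-F(X')-A_X(y'-x')|\le C\e\,d(X',Y')^{1+\vs}\qquad\text{for }X',Y'\in D .
\end{equation}

\textbf{Step 2. $D$ contains $B^k_{1/2}\times(-1,t_0)$.}
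We touch a possible hole by a cone, much as a ball is used in \cite[Section 2]{DGS}.
Let $(z,t)\in B^k_{1/2}\times(-1,t_0)$, and let $K$ be the convex hull of this point
and $\overline{B^k_{1/2}}\times\{t_0\}$. The set $K\cap D$ is non-empty by (c). It
is compact, because $\Sigma$ is closed in $P_3$ and $|x''|<1/4$ on $\Sigma$. Take
$Y=(y,s)\in\Sigma\cap P_1$ with $Y'\in K$ and $s$ minimal. If $s=t$, then
$(z,t)=Y'\in D$, as desired.

Suppose that $s>t$. The time slices $K_\sigma$ of $K$ are balls whose center and
radius are affine in $\sigma$, and $K_s$ has positive radius and contains $y'$.
Hence there is an open half-space of $\R^k$, with $0$ on its boundary, each point
of which lies in $(K_{s-r^2}-y')/r$ for all small $r$. By the minimality of $s$, no
point of $\spt\mu_{s-r^2}\cap B_1$ lies over $K_{s-r^2}$. Let $r\to0$ through values
for which $V_{s-r^2}$ has unit density. The part of $\mu_{s-r^2}$ outside $B_1$
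contributes $o(1)$ to $\Theta(Y,s-r^2)$. So the area formula for the graph of
$F(\cdot,s-r^2)$ gives
\[
\Theta(Y,s-r^2)\le(1+C\e)^k\int_{\R^k\setminus K_{s-r^2}}\rho(x'-y',r^2)\,dx'+o(1)
\le\tfrac12(1+C\e)^k+o(1).
\]
For small $\e_0$ this contradicts \eqref{lower}.

\textbf{Step 3. Conclusion.}
On $B^k_{1/2}\times(-1,t_0)$, \eqref{taylor} shows that $\nabla F(X')=A_X$, and the
case $x'=y'$ is the required estimate in time. Let
$X',Y'\in B^k_{1/4}\times(-1,t_0)$ and $r=d(X',Y')/8<1/4$. For a unit vector
$\xi\in\R^k$ put $Z'=(y'+r\xi,s)\in D$. Combining \eqref{taylor} for the pairs
$(X',Y')$, $(Y',Z')$ and $(X',Z')$ gives $|(A_X-A_Y)r\xi|\le C\e r^{1+\vs}$.
Therefore $\|F\|_{1+\vs}\le C\e$ on $B^k_{1/4}\times(-1,t_0)$.

By (a), $\spt\mu_t\cap\{|x'|<1/4\}$ lies in $B_1$, and hence in the graph of
$F(\cdot,t)$. Conversely, let $x=(x',F(x',t))$ be a point of this graph, and put
$Y_s=(x',F(x',s),s)\in\Sigma$ for $t<s<t_0$. If $x\notin\spt\mu_t$, then
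$\Theta(Y_s,t)\to0$ as $s\downarrow t$, which again contradicts \eqref{lower}.
\end{proof}

\section{Partial regularity}
We first show that Theorem \ref{local} applies to flows which are close in measure
to a static plane. Then we show that almost every blow-up is static.

\begin{lemma}\label{near}
Let $\mu$ be either $0$ or $\Hk\lfloor_T$. Consider a sequence of flows in $P_5$
with $\|u^j\|\to0$ and
\begin{equation}\label{conv}
\sup_{|t|<25}|\mu^j_t(\phi)-\mu(\phi)|\to0\qquad\text{for every }\phi\in C^1_c(B_5).
\end{equation}
If $\mu=0$, then $\Sigma^j\cap P_3=\emptyset$ for large $j$. If $\mu=\Hk\lfloor_T$,
then for large $j$ the flows restricted to $P_3$ satisfy (a), (b) and (c) of
Theorem \ref{local} with $\e=\e_0$ and $t_0=1/2$.
\end{lemma}

\begin{proof}
Fix $0<\tau\le1$. The functions $\hat\rho(\cdot-y,\sigma)$ with $|y|\le3$ and
$\tau/2\le\sigma\le1$ are supported in $B_4$ and form a compact set in the uniform
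norm. By \eqref{conv} and (A2),
\begin{equation}\label{unif}
\Theta^j(Y,t)=\int\hat\rho(x-y,s-t)\,d\mu(x)+o(1)\le1+o(1)
\end{equation}
as $j\to\infty$, uniformly for $Y\in P_3$ and $\tau/2\le s-t\le1$. We use
Proposition \ref{mono} in $P_2(Y)\subset P_5$, with $f=1$ and $t_1=s-\tau/2$. By
\eqref{m1} and \eqref{unif},
\[
\Theta^j(Y,t)\le1+Ce^{-1/(20\tau)}+o(1)\qquad\text{for }Y\in P_3,\quad0<s-t\le1 .
\]
Choosing $\tau$ small gives (b). If points $Y_j\in\Sigma^j\cap P_3$ converge to
$(y,s)$ along a subsequence, then \eqref{m2} and \eqref{unif} give
\[
1\le\int\hat\rho(x-y,\tau/2)\,d\mu(x)+Ce^{-1/(20\tau)} .
\]
Letting $\tau\to0$ shows that $y\in\spt\mu$. This proves the assertion for $\mu=0$,
and it proves (a) for $\mu=\Hk\lfloor_T$. In the latter case (c) is immediate from
\eqref{conv}.
\end{proof}

\begin{lemma}\label{static}
Consider a flow in $U\times I$. For every $b\in I$ outside a countable set and for
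$\Hk$ a.e.\ $a\in U$, the weights $\mu^r_t$ of the flow rescaled about $(a,b)$ by
$r$ satisfy
\[
\lim_{r\to0}\,\sup_{|t|<25}|\mu^r_t(\phi)-\mu^r_0(\phi)|=0
\qquad\text{for every }\phi\in C^1_c(B_5).
\]
\end{lemma}

\begin{proof}
Put $v=h+u^\perp$, which is locally square integrable by \eqref{energy}. For
$J=[t_1,t_2]\subset I$ define a linear functional on $C^1_c(U)$ by
\begin{equation}\label{lam}
\lambda_J(\phi):=\mu_{t_1}(\phi)-\mu_{t_2}(\phi)
+\int_J\int\nabla\phi\cdot v+\phi|u|^2\,d\mu_tdt .
\end{equation}
Since $h\cdot v=|v|^2-u^\perp\cdot v\ge\frac12(|v|^2-|u|^2)$, \eqref{brakke} gives
\begin{equation}\label{lam2}
\lambda_J(\phi)\ge\frac12\int_J\int\phi\,(|v|^2+|u|^2)\,d\mu_tdt\qquad\text{for }\phi\ge0 .
\end{equation}
So $\lambda_J$ is a Radon measure on $U$. It is additive over adjacent intervals.
For each open $W\Subset U$, therefore, $\lambda_J(W)$ is the increment over $J$ of a
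non-decreasing function on $I$. Take a countable exhaustion of $U$ by such sets
$W$, and let $b$ be a point of continuity of all the corresponding functions. This
excludes only countably many $b$.

Write $\lambda^R:=\lambda_{[b-R^2,b+R^2]}$. These measures decrease as
$R\downarrow0$, and $\lambda^R(W)\to0$. We claim that
\begin{equation}\label{beta}
\beta(a,R):=R^{-k}\lambda^R(B_R(a))\to0\quad\text{as }R\to0,
\qquad\text{for }\Hk\text{ a.e. }a\in U .
\end{equation}
Indeed, let $\gamma>0$ and $A=\{a\in W:\limsup_{R\to0}\beta(a,R)>\omega_k\gamma\}$.
For each fixed small $R_0$, (F2) applies to $\lambda^{R_0}$ and gives
$\gamma\Hk(A)\le\lambda^{R_0}(W)$. Letting $R_0\to0$ shows that $\Hk(A)=0$.

Let $a$ be as in \eqref{beta} and $R=5r$. Use \eqref{lam} with the test function
$\phi((\cdot-a)/r)$ and the interval $J$ with endpoints $b$ and $b+r^2t$. By
\eqref{lam2}, the Cauchy--Schwarz inequality and (A2),
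\[
|\mu^r_t(\phi)-\mu^r_0(\phi)|
\le\frac{C_\phi}{R^k}\Big(\lambda^R(B_R(a))+\frac1R\int_J\int_{B_R(a)}|v|\,d\mu_sds\Big)
\le C_\phi\big(\beta(a,R)+\beta(a,R)^{1/2}\big),
\]
where $C_\phi$ depends also on $\phi$. The right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regularity is an open condition, so each $G_t$ is closed in $U$. Let $b$ be a time
at which $V_b$ has unit density and which is not excluded in Lemma \ref{static}.
Almost every time is of this kind. For $a\in\spt\mu_b$, rescale the flow about
$(a,b)$ by $r_j\to0$. Then $\|u^j\|\le r_j^\vs\|u\|\to0$. By (F1) and
Lemma \ref{static}, for $\Hk$ a.e.\ such $a$ we have \eqref{conv} after a rotation,
with $\mu=0$ or $\mu=\Hk\lfloor_T$. Since $0\in\Sigma^j$, Lemma \ref{near} rules out
the first case. In the second case it shows that Theorem \ref{local} applies with
$t_0=1/2$ for large $j$. Hence $a$ is a $C^{1,\vs}$ regular point, and $\Hk(G_b)=0$.
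\end{proof}

\section{Local regularity from small $L^2$-height}
In place of (b) and (c), the local theorem of \cite{KT} assumes that the area is
less than that of two discs at an early time and is positive at a late time. We
reduce it to Theorem \ref{local}. Here, and only here, we use Allard's compactness
theorem \cite[6.4]{Allard}: a sequence of integral varifolds with locally uniformly
bounded mass and first variation has a subsequence converging to an integral varifold.

Let $Z_r=\{x:|x'|<r\}$. Fix a non-zero $\chi\in C^1_c(B^k_1)$ and put
$\mathbf c=\int\chi^2\,dx'$. Functions on $\R^k$ are regarded as functions of $x'$.
If $\chi$ is the cut-off function of \cite[Section 5]{KT}, the next statement gives
\cite[Theorem 8.7]{KT} after scaling, with $\Lambda_3=3$ and $\sigma=1/40$.

\begin{thm}\label{ltwo}
For each $0<\nu<1$ there is $\e_1>0$, depending also on $\nu$ and $\chi$, for which
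the following holds. Consider a flow in $Z_3\times(-3,3)$ with
\[
\e:=\Big(\int_{-3}^3\int_{Z_3}|x''|^2\,d\mu_tdt\Big)^{1/2}+\|u\|\le\e_1 .
\]
Suppose that $\mu_{t_1}(\chi^2)\le(2-\nu)\mathbf c$ for some $t_1\in[-3/2,-1]$ and
that $\mu_{t_2}(\chi^2)\ge\nu\mathbf c$ for some $t_2\in[1,3/2]$. Then there is
$F:B^k_{1/40}\times(-1/4,1/4)\to\R^{n-k}$ with $\|F\|_{1+\vs}\le C\e$ such that
$\spt\mu_t\cap Z_{1/40}=\operatorname{graph}F(\cdot,t)$ for $|t|<1/4$.
\end{thm}

\begin{proof}
\textbf{Step 1. Height and tilt.}
Let $Y\in\Sigma\cap(Z_2\times(-2,2))$ and rescale about $Y$ by $1/2$. Apply
\eqref{m2} at the origin with $f(z)=|y''+z''/2|$ and $\tau=1$, and average over the
initial time in $(-1,-1/2)$. This gives
$|y''|\le C\int_{P_1(Y)}|x''|\,d\mu_tdt+C\|u\|(|y''|+1)$. So for small $\e_1$,
\begin{equation}\label{height}
|x''|\le C\e\qquad\text{on }\Sigma\cap(Z_2\times(-2,2)).
\end{equation}
Thus $\mu_t(Z_2)\le C$ for $|t|<2$, and test functions need no cut-off in $x''$. Put
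$H(t)=\int_{Z_{3/2}}|h|^2\,d\mu_t$. By \eqref{energy}, $\int_{-3/2}^{3/2}H\,dt\le C$.
In \eqref{fv} take $g=\zeta(x')T^\perp x$, where $\zeta\in C^1_c(B^k_{3/2})$ is
non-negative and equals $1$ on $B_1^k$. Since
$2S\cdot T^\perp=(S-T)\cdot(S-T)\ge|S-T|^2$, we get
\begin{equation}\label{tilt}
\int_{Z_1}|S-T|^2\,d\mu_t\le C\e(1+H(t))\qquad\text{for a.e. }|t|<2 .
\end{equation}
For $\phi\in C^1_c(B^k_1)$ we have $S^\perp\nabla\phi=(T-S)\nabla\phi$. Hence
\eqref{energy} and \eqref{tilt} give
\begin{equation}\label{almost}
\mu_{s}(\phi^2)\le\mu_t(\phi^2)+C_\phi\e\qquad\text{for }-3/2\le t<s\le3/2 .
\end{equation}

\textbf{Step 2. Closeness to the plane.}
Consider a sequence of flows as in the statement with $\e^j\to0$. Choose
$a_j\in(-1,-1/2)$ and $b_j\in(1/2,1)$ at which $V^j_t$ has unit density, $H\le C$
and \eqref{tilt} holds. Along a subsequence, $V^j_{a_j}$ converges in $Z_1$ to an
integral varifold. By \eqref{height} this is the disc $T\cap Z_1$ with an integer
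multiplicity $\vartheta(x')\ge0$. For $g\in C^1_c(B^k_1;T)$, by \eqref{fv}, (F3) and
\eqref{tilt},
\[
\int\vartheta\operatorname{div}g\,dx'=-\lim_{j\to\infty}\int h\cdot(T-S)g\,d\mu^j_{a_j}=0 .
\]
So $\vartheta$ is constant. Now \eqref{almost} with $\phi=\chi$ gives
$\nu\le\vartheta\le2-\nu$, whence $\vartheta=1$. The same argument applies to $b_j$.
By \eqref{almost} again, $\mu^j_t(\phi^2)\to\int\phi^2\,dx'$ uniformly for
$|t|\le1/2$, for each $\phi\in C^1_c(B^k_1)$. Differences of such squares are
uniformly dense in $C_c(B^k_1)$. Together with \eqref{height}, this shows that
$\mu^j_t(\psi)\to\int_T\psi\,d\Hk$ uniformly for $|t|\le1/2$, for each
$\psi\in C_c(Z_1)$.

\textbf{Step 3. Conclusion.}
If $\e_1$ is small, then for every $|b|\le1/4$ the flow rescaled about $(0,b)$ by
$1/10$ satisfies (b) and (c) with $t_0=1/2$. Otherwise Step 2 would provide a
sequence of rescaled flows contradicting Lemma \ref{near}. By \eqref{height}, (a)
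holds with $C\e$ in place of $\e$. Theorem \ref{local} gives the graph and its
estimate over $B^k_{1/40}\times(b-\frac1{100},b+\frac1{200})$. These graphs agree
where they overlap, and the assertion follows.
\end{proof}

\section{Concluding remarks}
\subsection{Integral flows}
Suppose that $V_t$ is only assumed to be integral for a.e.\ $t$.
Proposition \ref{mono} remains true, since it needs only multiplicity at least $1$.
Hypothesis (b) forces the multiplicity to be $1$ in $P_1$, because the multiplicity
of a tangent plane at $(y,t)$ is at most $\liminf_{r\to0}\Theta((y,t+r^2),t)<2$. So
Theorem \ref{local} holds unchanged. Section 6 then shows that, for a.e.\ $t$,
$\Hk$ a.e.\ point of $\spt\mu_t$ is regular or has density at least $2$.

\subsection{The end time}
Theorem \ref{local} gives estimates up to the time $t_0$ at which the flow is known
to be non-empty, with no waiting time. End-time regularity was first obtained by
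other methods; see \cite{Lahiri,Gas,ST,DGS}. Here it comes from the fact that
Proposition \ref{decay} only confines the support, so that a sudden loss of mass
does not affect it.

\end{document}
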